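\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cb}{\mathcal{C}_{\mathrm{b}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

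\title[A short construction of the PAM with a half-Laplacian]{A short construction of the parabolic Anderson model with a half-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dunlap's theorem that the solutions of
$\partial_t u_\eps=-(-\Delta)^{\frac12}u_\eps+(\xi_\eps-C_\eps)u_\eps$ on $\R$ converge as $\eps\to0$, where $\xi_\eps$ is a mollified periodic white noise and $C_\eps$ diverges logarithmically. After the exponential change of variables of Hairer and Labb\'e, we treat each jump length of the half-Laplacian separately. Nothing is singular at a fixed jump length, so convergence reduces to one integrable bound. That bound follows from Kolmogorov's continuity criterion and a variance computation.
\end{abstract}

\maketitle

\section{Introduction}

Write $\delta_hf=f(\cdot+h)-f$ for the increments of a function on $\R$, and let
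\[
\Lambda f=-(-\Delta)^{\frac12}f=\frac1\pi\pv\int_\R\delta_hf\,\frac{\dif h}{h^2}.
\]
Let $\xi$ be a Gaussian white noise on $\R/L\mathbf Z$, viewed as an $L$-periodic distribution on $\R$. The subject of this note is the fractional parabolic Anderson model (PAM) $\partial_tu=\Lambda u+\xi u$. The noise has regularity just below $-\frac12$, and $u$ should be one derivative smoother, so the product $\xi u$ narrowly fails to have a classical meaning.

One therefore smooths the noise and subtracts a large constant. Let $\rho$ be a real, smooth, compactly supported function with integral $1$, and set $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ and $\xi_\eps=\rho_\eps*\xi$. The regularized problem is
\begin{equation}\label{eq:problem}
\partial_tu_\eps=\Lambda u_\eps+(\xi_\eps-C_\eps)u_\eps,\qquad u_\eps(0)=\underline u.
\end{equation}
With $\K=(2\pi/L)\mathbf Z$ and $\chi(k)=\int\rho(x)\e^{-\ii kx}\,\dif x$, we take
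\begin{equation}\label{eq:Ceps}
C_\eps=\frac1L\sum_{k\in\K\setminus\{0\}}\frac{|\chi(\eps k)|^2}{|k|}.
\end{equation}
Given a Banach space $\cY$, we denote by $\cX_T^\kappa(\cY)$ the Banach space of continuous maps $f:(0,T]\to\cY$ for which the norm $\sup_{0<t\le T}t^{1-\kappa}\|f(t)\|_{\cY}$ is finite. We prove the following result, which is due to Dunlap \cite[Theorem 1.1]{Dun20}.

\begin{thm}\label{thm:main}
Let $\kappa\in(0,\frac14)$ and $\underline u\in\cC^{-\frac12+2\kappa}$. There are random continuous maps $u_\eps:(0,\infty)\to\cC^{\frac12-\kappa}$, $\eps\in[0,1]$, such that $u_\eps$ is a mild solution of \eqref{eq:problem} for each $\eps>0$ and, for each $T>0$,
\[
u_\eps\to u_0\quad\text{in probability in }\cX_T^\kappa(\cC^{\frac12-\kappa})\text{ as }\eps\to0.
\]
Moreover, $\sup_{0<\eps\le1}|C_\eps-\pi^{-1}\log(1/\eps)|<\infty$.
\end{thm}

The initial condition need not be periodic. The constants used in \cite{Dun20} differ from \eqref{eq:Ceps} by a convergent quantity, and our proof covers them too; see Remark~\ref{rem:constants}.

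The analogous equation with the Laplacian in two dimensions was solved using regularity structures in \cite{Hai14} and paracontrolled distributions in \cite{GIP15}. Hairer and Labb\'e \cite{HL15} observed that a substitution $u=\e^Sv$ makes both theories unnecessary for that equation. Their substitution has also been used to construct Anderson Hamiltonians \cite{MvZ22,MO23}, and Dunlap adapted it to $\Lambda$. Recently, Ferdinand, Mackowiak and Minguella \cite{FMM26} used the renormalization group flow approach to treat a much larger class of fractional models, including the present one on the torus.

Our proof starts from the same substitution. It leads to an equation $\partial_tv_\eps=\Lambda v_\eps+A_\eps v_\eps$, in which $A_\eps$ is, up to a constant, an integral $\pi^{-1}\int A_{\eps,h}\,h^{-2}\,\dif h$ over the jump length $h$ (Section~\ref{sec:change}). In \cite{Dun20} this integral is taken first. It produces three singular objects, each of which must be bounded and then compared with its limit. We take the integral last. For fixed $h$, the operator $A_{\eps,h}$ consists of a translation and multiplications by continuous functions, and its convergence is immediate. By dominated convergence, it then suffices to show that $A_{\eps,h}$ is of order $|h|^{1+\nu}$ for some $\nu>0$, uniformly in $\eps$. Only one term fails to be this small pointwise, namely a centered squared increment of a Gaussian process. Its supremum is almost of order $|h|$ by H\"older continuity. Its Fourier coefficients are of order $|h|^{3/2}$, by the variance computation familiar from the quadratic variation of Brownian motion. Interpolating between these two facts gives the bound (Section~\ref{sec:stability}). A Neumann series then solves the equation for all times at once (Section~\ref{sec:fixed}).

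In this way we need no estimates on differences of singular objects, no calculus of singular kernels, no wavelets, and no equivalence of moments in Wiener chaos. Since we invert $\Lambda$ by Fourier series, we also need no truncated Green's function. Apart from the textbook facts about H\"older spaces recalled in Section~\ref{sec:prelim}, we use only Kolmogorov's criterion and the formula for the covariance of two Gaussian squares. Like \cite{Dun20}, we say nothing about aperiodic noise.

\section{Preliminaries and notation}\label{sec:prelim}

Fix $\kappa\in(0,\frac14)$ and $T>0$, and put
\[
\alpha=\tfrac12-\tfrac14\kappa,\qquad\beta=\tfrac12+\tfrac12\kappa,\qquad\gamma=-\tfrac12+\tfrac32\kappa.
\]
These will be the regularities of $S$, of $v$, and of the initial condition. The letter $C$ denotes a constant that may depend on $\kappa$, $T$, $L$ and $\rho$, but not on $\eps$ or $h$ unless we say so. We write $\bar h=|h|\wedge1$. The Fourier coefficients of an $L$-periodic $f$ are $\hat f(k)=L^{-1}\int_0^Lf(x)\e^{-\ii kx}\,\dif x$ for $k\in\K$.

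\subsection{H\"older spaces}
Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks on $\R$. They are uniformly bounded on $L^\infty$, and the symbol of $\Delta_j$ takes values in $[0,1]$ and is supported in $\{|k|\le C2^j\}$. The space $\cC^r=B^r_{\infty,\infty}(\R)$ has norm
\[
\|f\|_{\cC^r}=\sup_{j\ge-1}2^{jr}\|\Delta_jf\|_{L^\infty}.
\]
It contains $L^\infty$ when $r<0$. When $0<r<1$ it is the usual Banach algebra of bounded H\"older functions, with an equivalent norm. We use Bernstein's inequality \cite[Lemma 2.1]{BCD11} in the form $\|\Delta_jf\|_{L^\infty}\le C2^{-j}\|\partial_x\Delta_jf\|_{L^\infty}$ for $j\ge0$. We also use that multiplication extends to a bounded bilinear map \cite[Theorems 2.82 and 2.85]{BCD11}
\begin{equation}\label{eq:product}
\cC^r\times\cC^s\to\cC^r\qquad\text{whenever }0<|r|<s.
\end{equation}

Let $\cB$ be the Banach space of bounded operators from $\cC^\beta$ to $\cC^{-\frac14}$. We write $\Cb^m$ for the space of functions whose derivatives up to order $m$ are bounded and continuous, and $\Cb^\infty=\bigcap_m\Cb^m$.

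\subsection{The Cauchy kernel}
The operator $\Lambda$ has symbol $-|k|$. Its semigroup $P_t$ is convolution with $p_t(x)=t/(\pi(t^2+x^2))$.

\begin{lem}\label{lem:smoothing}
Let $r>-1$ and $\theta\in[0,1]$. For $t\in(0,T]$, the operator $P_t:\cC^r\to\cC^{r+\theta}$ has norm at most $Ct^{-\theta}$ and depends continuously on $t$ in norm.
\end{lem}

\begin{proof}
We have $\|p_t\|_{L^1}=1$ and $\|p_t'\|_{L^1}=2/(\pi t)$. Bernstein's inequality therefore gives
\[
\|p_t*\Delta_jf\|_{L^\infty}\le C\min\{1,(2^jt)^{-1}\}\|\Delta_jf\|_{L^\infty}\le C(2^jt)^{-\theta}\|\Delta_jf\|_{L^\infty},
\]
where for $j=-1$ we instead use $t\le T$. Hence $P_tf=\sum_jp_t*\Delta_jf$ converges uniformly and obeys the stated bound. For continuity, write $P_t=P_{t-\tau}P_\tau$ with $0<\tau<t$ fixed, and note that $s\mapsto p_s$ is continuous from $(0,\infty)$ to $L^1$.
\end{proof}

\section{The change of variables}\label{sec:change}

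The Fourier coefficients of $\xi$ satisfy $\E\,\hat\xi(k)\overline{\hat\xi(l)}=L^{-1}\one\{k=l\}$. Define
\[
S(x)=\sum_{k\in\K\setminus\{0\}}\frac{\hat\xi(k)}{|k|}\e^{\ii kx},\qquad S_\eps=\rho_\eps*S,\qquad S_0=S,
\]
so that $\Lambda S_\eps=\hat\xi(0)-\xi_\eps$ for $\eps>0$. For $\eps\in[0,1]$ and $h\in\R$, the increment $D=D_{\eps,h}=\delta_hS_\eps$ is a centered stationary Gaussian process with covariance
\begin{equation}\label{eq:cov}
\E D(x)D(y)=K(x-y)=\sum_{k\in\K\setminus\{0\}}c_k\e^{\ii k(x-y)},\qquad c_k=\frac{|\chi(\eps k)|^2\,|\e^{\ii kh}-1|^2}{Lk^2}.
\end{equation}
Let $\sigma_\eps^2(h)=K(0)$ be its variance. Since $c_k\le C\min\{\bar h^2,k^{-2}\}$, splitting the sums at $|k|=1/\bar h$ gives
\begin{equation}\label{eq:sums}
\sigma_\eps^2(h)=\sum_kc_k\le C\bar h,\qquad\sum_kc_k^2\le C\bar h^3.
\end{equation}
By the first bound and Kolmogorov's criterion, the periodic Gaussian process $S$ has a version that lies in $\cC^r$ for every $r<\frac12$. Taking $r\in(\alpha,\frac12)$, we see that almost surely
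\begin{equation}\label{eq:Sconv}
\|S_\eps\|_{\cC^\alpha}\le\|\rho\|_{L^1}\|S\|_{\cC^\alpha}<\infty\qquad\text{and}\qquad\lim_{\eps\to0}\|S_\eps-S\|_{\cC^\alpha}=0.
\end{equation}

For $\eps\in[0,1]$, define the operator attached to jumps of length $h$ by
\begin{align}
A_{\eps,h}v&=(\e^D-1)\,v(\cdot+h)-\bigl(D+\tfrac12\sigma_\eps^2(h)\bigr)v\label{eq:Ah}\\
&=(\e^D-1)\,\delta_hv+\bigl(\e^D-1-D-\tfrac12D^2\bigr)v+\tfrac12Q_{\eps,h}\,v,\label{eq:split}
\end{align}
where $Q_{\eps,h}=D^2-\sigma_\eps^2(h)$. The splitting \eqref{eq:split} is taken from \cite{Dun20}: the integrals in $h$ of its three terms correspond to the objects called $\Xi_\eps$, $V_\eps$ and $U_\eps$ there. Finally, set
\begin{equation}\label{eq:A}
A_\eps=\hat\xi(0)+\frac1\pi\int_\R A_{\eps,h}\,\frac{\dif h}{h^2}.
\end{equation}
If $\eps>0$ and $v\in\Cb^\infty$, then $S_\eps$ is smooth and \eqref{eq:split} is $O(\bar h^2)$ in $L^\infty$, with a constant depending on $\eps$, $v$ and the noise. So $A_\eps v$ is well defined in this case. The general case is part of Proposition~\ref{prop:Aconv}.

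\begin{lem}\label{lem:conj}
If $\eps>0$ and $v\in\Cb^\infty$, then $\e^{-S_\eps}(\Lambda+\xi_\eps-C_\eps)(\e^{S_\eps}v)=\Lambda v+A_\eps v$.
\end{lem}

\begin{proof}
By \eqref{eq:Ah},
\[
\e^{-S_\eps}\delta_h(\e^{S_\eps}v)=\delta_hv+v\,\delta_hS_\eps+\tfrac12\sigma_\eps^2(h)v+A_{\eps,h}v.
\]
Take the principal value integral against $\dif h/(\pi h^2)$. The first term on the right gives $\Lambda v$, and the second gives $(\hat\xi(0)-\xi_\eps)v$. The third gives $C_\eps v$, by \eqref{eq:Ceps}, \eqref{eq:cov} and the identity $\int|\e^{\ii kh}-1|^2h^{-2}\,\dif h=2\pi|k|$. The last gives $(A_\eps-\hat\xi(0))v$.
\end{proof}

\section{Stability of the operator \texorpdfstring{$A_\eps$}{A}}\label{sec:stability}

For $R<\infty$, let $\Omega_R$ be the event $\{\|S\|_{\cC^\alpha}\le R\}$. Its probability tends to $1$ as $R\to\infty$. In this section, constants may also depend on $R$. By \eqref{eq:Sconv},
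\begin{equation}\label{eq:Dbound}
\|D_{\eps,h}\|_{L^\infty}\le C\bar h^\alpha\qquad\text{on }\Omega_R.
\end{equation}

\subsection{The squared increments}
The next lemma is the only place where we use cancellation in the noise.

\begin{lem}\label{lem:Q}
For all $\eps\in[0,1]$ and $h\in\R$, we have $\E\bigl[\one_{\Omega_R}\|Q_{\eps,h}\|_{\cC^{-1/4}}\bigr]\le C\bar h^{\frac{11}{10}-\frac25\kappa}$.
\end{lem}

\begin{proof}
Write $Q=Q_{\eps,h}$. Centered jointly Gaussian variables satisfy $\Cov(X^2,Y^2)=2(\E XY)^2$, so $\E Q(x)Q(y)=2K(x-y)^2$. By Parseval's identity and \eqref{eq:sums}, for every $m\in\K$,
\[
\E|\hat Q(m)|^2\le\frac2L\int_0^LK(x)^2\,\dif x=2\sum_kc_k^2\le C\bar h^3.
\]
The block $\Delta_jQ$ involves at most $C2^j$ Fourier modes, so $\E\|\Delta_jQ\|_{L^\infty}\le C2^j\bar h^{3/2}$. On the other hand, on $\Omega_R$ we have $\|\Delta_jQ\|_{L^\infty}\le C\|Q\|_{L^\infty}\le C\bar h^{2\alpha}$ by \eqref{eq:Dbound} and \eqref{eq:sums}. The geometric mean of these two bounds with weights $\frac15$ and $\frac45$ gives
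\[
\E\bigl[\one_{\Omega_R}\|\Delta_jQ\|_{L^\infty}\bigr]\le C2^{j/5}\,\bar h^{\frac3{10}+\frac85\alpha}=C2^{j/5}\,\bar h^{\frac{11}{10}-\frac25\kappa}.
\]
Multiply by $2^{-j/4}$ and sum over $j$.
\end{proof}

\subsection{Integration over the jump length}
We can now pass to the limit in \eqref{eq:A}.

\begin{prop}\label{prop:Aconv}
For each $\eps\in[0,1]$, the integral \eqref{eq:A} almost surely converges absolutely in $\cB$. Moreover, $A_\eps\to A_0$ in probability in $\cB$ as $\eps\to0$.
\end{prop}

\begin{proof}
On $\Omega_R$, Taylor's theorem and \eqref{eq:Dbound} bound the first two terms of \eqref{eq:split} in $L^\infty$ by $C(\bar h^{\alpha+\beta}+\bar h^{3\alpha})\|v\|_{\cC^\beta}$. By \eqref{eq:product}, the third term is bounded in $\cC^{-\frac14}$ by $C\|Q_{\eps,h}\|_{\cC^{-1/4}}\|v\|_{\cC^\beta}$. Since $0<\kappa<\frac14$, the exponents $\alpha+\beta$, $3\alpha$ and $\frac{11}{10}-\frac25\kappa$ all exceed $1$. By Lemma~\ref{lem:Q}, there is thus a $\nu>0$ such that
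\begin{equation}\label{eq:key}
\E\bigl[\one_{\Omega_R}\|A_{\eps,h}\|_{\cB}\bigr]\le C\bar h^{1+\nu}\qquad\text{for all }\eps\in[0,1],\ h\in\R.
\end{equation}
The right side is integrable against $h^{-2}\,\dif h$.

It is clear from \eqref{eq:Ah} that $A_{\eps,h}$, as an operator from $\cC^\beta$ to $L^\infty$, depends continuously in norm on $h$, on the number $\sigma_\eps^2(h)$, and on the continuous periodic function $S_\eps$ (with the uniform norm). In particular, it is a strongly measurable $\cB$-valued function of $h$ and the noise. The first claim now follows from \eqref{eq:key} and Tonelli's theorem, as $R$ is arbitrary.

Next fix $h$ and let $\eps\to0$. Then $\sigma_\eps^2(h)\to\sigma_0^2(h)$ by \eqref{eq:cov}, and $S_\eps\to S$ uniformly by \eqref{eq:Sconv}. So $\|A_{\eps,h}-A_{0,h}\|_{\cB}\to0$ almost surely. On $\Omega_R$ this quantity is bounded by a constant, so its expectation over $\Omega_R$ also tends to $0$. By \eqref{eq:key} and dominated convergence in $h$,
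\[
\E\bigl[\one_{\Omega_R}\|A_\eps-A_0\|_{\cB}\bigr]\le\frac1\pi\int_\R\E\bigl[\one_{\Omega_R}\|A_{\eps,h}-A_{0,h}\|_{\cB}\bigr]\frac{\dif h}{h^2}\longrightarrow0.
\]
Since $R$ is arbitrary, this proves the second claim.
\end{proof}

\subsection{The renormalization constant}
Putting $k=2\pi n/L$ in \eqref{eq:Ceps} gives
\[
C_\eps=\frac1\pi\sum_{n\ge1}\frac{|\chi(2\pi\eps n/L)|^2}{n}.
\]
The numerator is $1+O(\eps n)$ for $n\le1/\eps$, and $O(1/(\eps n))$ for $n>1/\eps$. Hence
\begin{equation}\label{eq:Cbound}
\bigl|C_\eps-\pi^{-1}\log(1/\eps)\bigr|\le C\qquad\text{for all }\eps\in(0,1].
\end{equation}

\begin{rem}\label{rem:constants}
Replacing $C_\eps$ by $C_\eps+b_\eps$, where $b_\eps$ is bounded and converges as $\eps\to0$, only replaces $A_\eps$ by $A_\eps-b_\eps$. Theorem~\ref{thm:main} then holds with the same proof. The constants of \cite[Section 5.1]{Dun20} are of this form. Indeed, they equal $L^{-1}\sum_{k\in\K}|k|\,|g(k)|^2|\chi(\eps k)|^2$, where $g$ is the Fourier transform of a function $G$ obtained by smoothly cutting off $\pi^{-1}\log|x|$ at large $|x|$. The function $G-\pi^{-1}\log|x|$ has an integrable second derivative, so $g(k)=-|k|^{-1}+O(k^{-2})$. Thus $|k|\,|g(k)|^2-|k|^{-1}$ is summable over $\K\setminus\{0\}$, and dominated convergence applies.
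\end{rem}

\section{The fixed-point argument}\label{sec:fixed}

Let $\cX=\cX_T^\kappa(\cC^\beta)$. For $A\in\cB$ and $f\in\cC^\gamma$, the mild form of the problem $\partial_tv=\Lambda v+Av$, $v(0)=f$, is
\begin{equation}\label{eq:mild}
v(t)=P_tf+\cK_Av(t),\qquad\text{where}\quad\cK_Av(t)=\int_0^tP_{t-s}Av(s)\,\dif s.
\end{equation}
We solve it by the classical iteration for weakly singular Volterra equations; compare \cite[Lemma 7.1.1]{Hen81}.

\begin{lem}\label{lem:solve}
Equation \eqref{eq:mild} has a unique solution $\cV(A,f)\in\cX$, and the map $\cV:\cB\times\cC^\gamma\to\cX$ is continuous.
\end{lem}

\begin{proof}
Since $\beta-\gamma=1-\kappa$, Lemma~\ref{lem:smoothing} shows that $f\mapsto Pf=(P_tf)_{0<t\le T}$ is bounded from $\cC^\gamma$ to $\cX$. It also shows that $P_t:\cC^{-\frac14}\to\cC^\beta$ has norm at most $Ct^{a-1}$, where $a=\frac34-\beta>0$. So if $v\in\cX$ and $\|v(s)\|_{\cC^\beta}\le s^{b-1}$ for some $b>0$, then
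\[
\|\cK_Av(t)\|_{\cC^\beta}\le C\|A\|_{\cB}\int_0^t(t-s)^{a-1}s^{b-1}\,\dif s=C\|A\|_{\cB}\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\,t^{a+b-1}.
\]
The substitution $s=t\tau$ and dominated convergence show that $\cK_Av(t)$ is continuous in $t>0$. Thus $\cK_A$ is a bounded operator on $\cX$, and it depends linearly and continuously on $A$. Applying the last display with $b=\kappa,\kappa+a,\kappa+2a,\dots$ gives
\[
\|\cK_A^n\|_{\cX\to\cX}\le\bigl(C\|A\|_{\cB}\Gamma(a)T^a\bigr)^n\frac{\Gamma(\kappa)}{\Gamma(\kappa+na)},
\]
which is summable in $n$. Hence $I-\cK_A$ is invertible for every $A$, and $\cV(A,f)=(I-\cK_A)^{-1}Pf$. This is continuous in $(A,f)$ because operator inversion is continuous.
\end{proof}

For $\eps>0$, multiplication by $W=\xi_\eps-C_\eps$ belongs to $\cB$, and $\cV(W,\underline u)$ is the mild solution of \eqref{eq:problem}. We check that the change of variables is valid for such solutions.

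\begin{lem}\label{lem:identify}
If $\eps>0$ and $f\in\cC^{-\frac12+2\kappa}$, then $\cV(W,f)=\e^{S_\eps}\cV(A_\eps,\e^{-S_\eps}f)$.
\end{lem}

\begin{proof}
Both sides are continuous functions of $f\in\cC^\gamma$. As $\gamma<-\frac12+2\kappa$, the functions $\sum_{j\le J}\Delta_jf\in\Cb^\infty$ converge to $f$ in $\cC^\gamma$. We may therefore assume that $f\in\Cb^\infty$.

On each $\Cb^m$, the operator $P_t$ is a contraction and multiplication by $W$ is bounded. So the series $u=\cV(W,f)=\sum_n\cK_W^nPf$ converges in $\Cb^m$, uniformly on $[0,T]$, by comparison with an exponential series. Since $\partial_tP_t=\Lambda P_t$ and $\Lambda:\Cb^{m+2}\to\Cb^m$ is bounded, it follows that $u$ is continuously differentiable from $[0,T]$ to every $\Cb^m$, with $\partial_tu=\Lambda u+Wu$. By Lemma~\ref{lem:conj}, $v=\e^{-S_\eps}u$ satisfies $\partial_tv=\Lambda v+A_\eps v$. Integrating $\partial_s[P_{t-s}v(s)]=P_{t-s}A_\eps v(s)$ over $[0,t]$ gives \eqref{eq:mild} with data $(A_\eps,\e^{-S_\eps}f)$, and we conclude by uniqueness.
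\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\eps\in[0,1]$, define
\[
u_\eps=\Phi(S_\eps,A_\eps),\qquad\text{where}\quad\Phi(Y,A)=\e^Y\,\cV(A,\e^{-Y}\underline u).
\]
By uniqueness, these definitions are consistent for different $T$, so $u_\eps$ is defined on $(0,\infty)$. For $\eps>0$ it is the mild solution of \eqref{eq:problem}, by Lemma~\ref{lem:identify}.

The maps $Y\mapsto\e^{\pm Y}$ are continuous on the Banach algebra $\cC^\alpha$. Since $|\gamma|<\alpha$ and $\frac12-\kappa<\alpha<\beta$, \eqref{eq:product} and Lemma~\ref{lem:solve} show that $\Phi$ is continuous from $\cC^\alpha\times\cB$ to $\cX_T^\kappa(\cC^{\frac12-\kappa})$. By \eqref{eq:Sconv} and Proposition~\ref{prop:Aconv}, $(S_\eps,A_\eps)\to(S_0,A_0)$ in probability in $\cC^\alpha\times\cB$. Hence $u_\eps\to u_0$ in probability in $\cX_T^\kappa(\cC^{\frac12-\kappa})$. The bound on $C_\eps$ is \eqref{eq:Cbound}.
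\end{proof}

\end{document}
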